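\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newenvironment{proof}{\par\noindent{\em Proof.}\ }{\hfill$\Box$\par\medskip}

\def\g{\mathfrak{g}}
\def\gh{\widehat{\mathfrak{g}}}
\def\Z{\mathbb{Z}}
\def\C{\mathcal{C}}
\def\Ct{\widetilde{\mathcal{C}}}
\def\R{\mathcal{R}}
\def\la{\lambda}
\def\La{\Lambda}
\def\wt{\operatorname{wt}}
\def\rt{\operatorname{rt}}
\def\ch{\operatorname{ch}}
\def\len{\operatorname{len}}
\def\bchi{\overline{\chi}}
\def\qbin#1#2{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title{Boson-fermion polynomial identities for the cosets\\
$\gh_k\otimes\gh_\ell/\gh_{k+\ell}$ of all affine algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
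We prove level-restricted polynomial identities for every affine algebra,
twisted or untwisted, at every positive integer level and for all boundary
weights. They include the identities of Foda, Okado and Warnaar and the
level-restricted fermionic formula conjectured by Hatayama et al., and they
express each coset branching function as a finite combination of fermionic
sums.
\end{abstract}

\section{Introduction}

Let $\gh$ be an affine Kac--Moody algebra \cite{Kac}. For positive integers
$k$ and $\ell$, the branching functions of the coset
\begin{equation}\label{coset}
\gh_k\otimes\gh_\ell/\gh_{k+\ell}
\end{equation}
describe how a tensor product of integrable highest weight modules of levels
$k$ and $\ell$ decomposes. This paper is about these functions and the
polynomials that approximate them.

\subsection{Polynomial identities}
The approximating polynomials have a bosonic expression, which is an
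alternating sum over the affine Weyl group. The problem is to find and prove
a fermionic expression, built from products of Gaussian polynomials.

\subsubsection{Type $A$}
Foda, Okado and Warnaar \cite{FOW} solved the problem for $\widehat{sl(n)}$
with $k=\ell=1$, where the bosonic side was known from \cite{JMO}. Schilling
and Shimozono \cite{SS} treated $\widehat{sl(n)}$ at all levels. Their paths
start at the vacuum weight and may end anywhere, and for a general end point
their formula has signs. This is the strongest earlier result known to us.

\subsubsection{Other types}
Fermionic sums for simply-laced cosets were proposed in \cite{KKMM}. Hatayama
et al.\ \cite{HKOTY,HKOTT} attached two fermionic forms to any tensor product
of Kirillov--Reshetikhin (KR) modules of any affine type, an unrestricted one
$M_\infty$ and a level-restricted one $M_\ell$. They conjectured that both
are generating functions of paths. The form $M_\infty$ is well understood
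\cite{AK,DK,Lin,OSS}. The cosets (\ref{coset}) require $M_\ell$, and outside
type $A$ we know of proofs only in special cases, such as the $E_8$ identity
of \cite{WP}.

\subsubsection{All types and all weights}
For every affine algebra and every level we prove an identity of the shape
\[
F_\ell(\nu,u;\zeta)=\sum_{\la}
B^\ell_\la(\chi_\nu)\,\overline{B^\ell_\la(\chi_u^*\chi_\zeta)}
\]
(Theorem~\ref{main}). The left side is a single fermionic sum without signs.
On the right, $\la$ runs over the dominant weights of level $\ell$,
$B^\ell_\la$ is the bosonic sum, the $\chi$'s are graded characters of tensor
products of KR modules, and the bar inverts $q$.

The case $u=\zeta=0$ is the conjectured formula for $M_\ell$ in bosonic form.
For all nonexceptional types we deduce its original form in terms of paths.
The two extra parameters give arbitrary weights at both ends of a path, and
all branching functions of (\ref{coset}). For general weights the resulting
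formula is a finite signed combination of fermionic sums.

\subsection{Two ways to impose the level}
\subsubsection{By a bijection}
The proofs in \cite{FOW,SS} follow the level restriction through a
combinatorial construction which is specific to type $A$.

\subsubsection{By a limit}
Here we start without a level, and insert a large number of KR modules of
level $\ell$. As in the spinon formulas of \cite{HKOTY,HKOTT}, the
level-restricted sums then appear as coefficients of the limiting character.
We extract them by orthogonality, in the spirit of Kato and Loktev \cite{KL}.
The proof of Theorem~\ref{main} uses only the Weyl--Kac formula and standard
Hall--Littlewood identities.

\subsection{Outline of proof}
\begin{enumerate}
\item A fermionic series without Gaussians, divided by an infinite product,
is shown to be Weyl invariant. This reduces to rank one.
\item We multiply two such series, one in $q$ and one in $q^{-1}$. Gaussians
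appear, and the terms with a negative vacancy number cancel, again by a
reduction to rank one.
\item A limit is computed in two ways. One computation gives a theta
function of level $\ell$, and the other gives the sums $F_\ell$.
\item Letting $\ell\to\infty$ gives the orthogonality relation that isolates
$F_\ell$.
\item The symmetry $q\to q^{-1}$ identifies the theta function.
\end{enumerate}

\subsection{Plan of paper}
The bosonic and fermionic sums are defined in \S2 and \S3. The rank one
lemmas are in \S4, and \S5 carries out the first two steps. The remaining
steps occupy \S6, \S7 and \S8. The main theorem and its corollaries are
stated and discussed in \S9.

\section{Weights}

\subsection{Roots and weights}
We number the nodes of $\gh$ and normalize its invariant form as in
\cite{Kac}. Deleting the node $0$ leaves a simple Lie algebra $\g$, with node
set $I$, positive roots $R_+$, simple roots $\alpha_a$, fundamental weights
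$\omega_a$, Weyl vector $\rho$, Weyl group $W$, weight lattice $P$ and
dominant weights $P^+$. We put $\alpha^\vee=2\alpha/|\alpha|^2$, and define
positive integers by
\[
\begin{array}{l|ccc}
\gh & t_a & d_a & c_a\\ \hline
\text{untwisted} & 2/|\alpha_a|^2 & 1 & 2\\
\text{twisted, not }A^{(2)}_{2n} & 1 & |\alpha_a|^2/2 & 2\\
A^{(2)}_{2n} & 1 & 1 & 4/|\alpha_a|^2
\end{array}
\]
Thus $c_a=2$, except for the long simple root in type $A^{(2)}_{2n}$, where
$c_a=1$. Set
\[
q_a=q^{d_a},\qquad \gamma_a=d_a\alpha_a^\vee=\tfrac12c_at_a\alpha_a,\qquad
\Gamma=\bigoplus_{a\in I}\Z\gamma_a\subset P.
\]
The affine Weyl group is $W\ltimes\Gamma$. The $\gamma_a$ are the simple
roots of a finite root system, whose highest short root we call $\vartheta$.
We use the following standard facts.
\begin{description}
\item[R1] $(\alpha_a^\vee|\gamma_a)=c_at_a$. For $b\neq a$, the number
$(\alpha_a^\vee|\gamma_b)$ is a nonpositive integer divisible by $t_a$ and by
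$t_b$.
\item[R2] A dominant vector has nonnegative coordinates in the basis
$\{\gamma_a\}$. If $0\neq\gamma\in\Gamma$ then $|\gamma|^2\ge1$, and if
$\gamma$ is also dominant then $(\gamma|\vartheta^\vee)\ge2$.
\end{description}
The dominant weights of level $\ell$ are labelled by
$P_\ell^+=\{\la\in P^+\mid(\la|\vartheta^\vee)\le\ell\}$. We write
$\kappa=\ell+h^\vee$, where $h^\vee=(\rho|\vartheta^\vee)+1$.

\subsection{Characters}
Let $\R=\Z[P]((q^{1/2}))$, with the $q$-adic topology. The coefficient of
$e^\mu$ in $f$ is $[f]_\mu$. A star denotes $e^\mu\mapsto e^{-\mu}$. A bar
denotes $q^{1/2}\mapsto q^{-1/2}$, and is applied only when the coefficients
$[f]_\mu$ are rational functions. The irreducible characters of $\g$ are
$s_\la$, and $s_\la^*=s_{\la^*}$.

With $(z;q)_m=\prod_{j=0}^{m-1}(1-zq^j)$, put
\[
h^{(2)}(z;q)=\frac1{(qz;q)_\infty},\qquad
h^{(1)}(z;q)=\frac1{(q^{1/2}z;q)_\infty(q^2z^2;q^2)_\infty},
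\]
\[
\Pi=\prod_{\alpha\in R_+}h^{(c_\alpha)}(e^{-c_\alpha\alpha/2};q^{d_\alpha}),
\qquad \Delta=\prod_{\alpha\in R_+}(1-e^{-\alpha}),\qquad
Z=\frac{\Pi\,\Pi^*}{(q)_\infty}.
\]
Here $c_\alpha,d_\alpha$ are the numbers attached to a simple root of the
same length as $\alpha$, and $(q)_\infty=\prod_a(q_a;q_a)_\infty$. The series
$Z$ is $W$-invariant and invertible in $\R$. For $\la\in P_\ell^+$ let
\[
\Sigma^\ell_\la=\sum_{w\in W}\sum_{\beta\in\Gamma}(\det w)\,
q^{(\la+\rho|\beta)+\kappa|\beta|^2/2}\,e^{w(\la+\rho+\kappa\beta)-\rho}.
\]
Let $\ch^\ell_\la=s_\la+O(q^{1/2})$ be the character of the integrable module
of level $\ell$ labelled by $\la$, with $q=e^{-\delta}$. The Weyl--Kac
formula \cite[Chapters 10 and 12]{Kac} reads
\begin{equation}\label{WK}
\Sigma^0_0=\Delta/Z,\qquad \Sigma^\ell_\la=\Sigma^0_0\,\ch^\ell_\la .
\end{equation}
On $\R^W$ we have two continuous bilinear forms,
\[
(f,g)=[fg^*\Delta]_0,\qquad \langle f,g\rangle=(f/Z,g).
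\]
The $s_\la$ are orthonormal for the first one.

\begin{lemma}\label{theta}
Suppose that $f\in\R^W$ satisfies
\begin{equation}\label{level}
[f]_{\mu+\ell\beta}=q^{(\mu|\beta)+\ell|\beta|^2/2}[f]_\mu
\qquad(\mu\in P,\ \beta\in\Gamma).
\end{equation}
Then $f$ is a $\Z((q^{1/2}))$-linear combination of the $\ch^\ell_\la$.
\end{lemma}
\begin{proof}
Say that a series with property (\ref{level}) has level $\ell$. Levels add
under multiplication, and $e^\rho\Sigma^\ell_\la$ has level $\kappa$. Hence
$g=fe^\rho\Sigma^0_0$ has level $\kappa$ and is $W$-skew. The function
$\xi\mapsto q^{-|\xi|^2/2\kappa}[g]_\xi$ is then skew under
$W\ltimes\kappa\Gamma$, so it is determined by its values inside the
fundamental alcove. The weights there are $\la+\rho$ with $\la\in P^+_\ell$.
Thus $g=\sum_\la[g]_{\la+\rho}\,e^\rho\Sigma^\ell_\la$, and (\ref{WK})
applies.
\end{proof}

\subsection{Bosonic expressions}
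\begin{definition}[bosonic sum]
For $\la\in P_\ell^+$ and $f\in\Z[q^{\pm1/2}][P]^W$,
\[
B^\ell_\la(f)=\sum_{w\in W}\sum_{\beta\in\Gamma}(\det w)\,
q^{-(\la+\rho|\beta)-\kappa|\beta|^2/2}\,
[f]_{w(\la+\rho+\kappa\beta)-\rho}.
\]
\end{definition}
At $q=1$ this is the Kac--Walton formula for a fusion multiplicity. It has
three properties that we need:
\begin{equation}\label{Bprop}
\begin{gathered}
B^\ell_\la(s_\mu)=\delta_{\la\mu}\quad(\mu\in P^+_\ell),\qquad
B^\ell_{\la^*}(f^*)=B^\ell_\la(f),\\
\overline{B^\ell_\la(f)}=\langle\ch^\ell_\la,\overline f\rangle .
\end{gathered}
\end{equation}
For the first, the sum over $w$ is the coefficient of
$e^{\la+\rho+\kappa\beta}$ in $s_\mu e^\rho\Delta$, and both $\la+\rho$ and
$\mu+\rho$ lie inside the fundamental alcove. The second holds because
$\la\mapsto\la^*$ comes from a diagram automorphism. The third is (\ref{WK}).

\section{Configurations}

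\subsection{Step functions}
\begin{definition}[configuration]
The position of $(a,i)\in I\times\Z_{>0}$ is $i/t_a$. A configuration is a
finitely supported array $m=(m_{a,i})$ of nonnegative integers. The set of
configurations is $\C$, and $\C_\ell$ consists of those that vanish at all
positions greater than $\ell$. The set $\Ct_\ell$ is defined like $\C_\ell$,
but with arbitrary integers allowed at position $\ell$.
\end{definition}
A weight $\zeta=\sum_a\zeta_a\omega_a\in P^+$ is identified with the
configuration that has $\zeta_a$ at $(a,1)$ and no other entries. We write
$(q)_m=\prod_{a,i}(q_a;q_a)_{m_{a,i}}$.

Configurations play two roles. The letters $\nu,u$ denote external data:
$\nu$ stands for a tensor product with $\nu_{a,i}$ factors equal to the KR
module $W^{(a)}_i$. The letter $m$ denotes a summation variable. For real
$x\ge0$ put
\[
V_\nu(x)=\sum_{i/t_a>x}\nu_{a,i}\,t_a\omega_a,\qquad
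N_m(x)=\sum_{i/t_a>x}m_{a,i}\,\gamma_a,
\]
and let $\wt\nu=\int V_\nu=\sum i\nu_{a,i}\omega_a$ and $\rt m=\int N_m$.
Integrals without limits are over $[0,\infty)$.

\begin{definition}[energy and vacancy numbers]
The energy of $m$ is
\begin{align*}
E_\nu(m)&=\tfrac12\int|N_m-V_\nu|^2-\tfrac12\int|V_\nu|^2\\
&=\tfrac12\sum(\gamma_a|\gamma_b)
\min\Bigl(\frac i{t_a},\frac j{t_b}\Bigr)m_{a,i}m_{b,j}
-\sum d_a\min(i,j)\,m_{a,i}\nu_{a,j}.
\end{align*}
The vacancy numbers of $(\nu,u;m)$ are
\[
p_{a,i}=\bigl(\alpha_a^\vee\,\big|\,p(i/t_a)\bigr),\qquad
p(x)=\int_0^x(V_\nu+V_u-N_m).
\]
\end{definition}
By R1, the $p_{a,i}$ are integers and $E_\nu(m)\in\frac12\Z$. For any array
$m'$ we have
\begin{equation}\label{pair}
\sum_{a,i}d_a\,m'_{a,i}\,p_{a,i}=\int(N_{m'}|V_\nu+V_u-N_m).
\end{equation}
The first formula for the energy, with R2, gives the following finiteness
property.
\begin{description}
\item[F] Among the arrays that are nonnegative at all positions other than
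$\ell$, only finitely many have $E_\nu(m)$ below a given bound.
\end{description}

\subsection{Fermionic expressions}
For $p\in\Z$ and $m\ge0$, the $q$-binomial theorem gives
\begin{equation}\label{gauss}
\qbin{p+m}{m}_q:=\frac{(q^{p+1};q)_m}{(q;q)_m}
=\sum_{m'+m''=m}\frac{q^{pm''}}{(q;q)_{m'}(q^{-1};q^{-1})_{m''}}.
\end{equation}
Inverting $q$ multiplies this by $q^{-pm}$. It vanishes for $p=-1$, $m>0$.

\begin{definition}[fermionic sums]
For $\nu,u\in\C$ and $\la\in P^+$,
\[
F_\infty(\nu,u;\la)=\sum_m q^{E_\nu(m)}\prod_{a,i}
\qbin{p_{a,i}+m_{a,i}}{m_{a,i}}_{q_a},
\]
summed over $m\in\C$ with $p(\infty)=\la$ and all $p_{a,i}\ge0$. For
$\nu\in\C_\ell$, $u\in\C$ and $\zeta\in P^+$,
\[
F_\ell(\nu,u;\zeta)=\sum_m q^{E_\nu(m)}\prod_{a}\prod_{i=1}^{t_a\ell-1}
\qbin{p_{a,i}+m_{a,i}}{m_{a,i}}_{q_a},
\]
summed over $m\in\Ct_\ell$ with $p(\ell)=\zeta$ and $p_{a,i}\ge0$ for
$i<t_a\ell$. Finally,
\[
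\chi_\nu=\sum_{\la\in P^+}F_\infty(\nu,0;\la)\,s_\la .
\]
\end{definition}
The sums $F_\infty(\nu,0;\la)$ and $F_\ell(\nu,0;0)$ are the forms $M_\infty$
and $M_\ell$ of \cite{HKOTY,HKOTT}, whose $q$ is our $q^{1/2}$ in type
$A^{(2)}_{2n}$. For untwisted $\gh$, $\chi_\nu$ is the graded character of the
fusion product of the KR modules \cite{AK,DK,Lin}. We will not use this.

\begin{lemma}\label{dom}
{\rm(i)} In a term of $F_\infty$, or of $F_\ell$, the vector $p(x)$ is
dominant for all $x$, or all $x\le\ell$ respectively. Both sums are finite.

{\rm(ii)} If $\nu,u\in\C_\ell$, then only $m\in\C_\ell$ occur in
$F_\ell(\nu,u;0)$, and $\overline{F_\ell(\nu,u;0)}=F_\ell(u,\nu;0)$.

{\rm(iii)} If $\xi,\eta\in P_\ell^+$, then
$F_\ell(\xi,\eta;0)=F_\infty(\xi,\eta;0)$.
\end{lemma}
\begin{proof}
(i) By R1, $(\alpha_a^\vee|p(x))$ is concave between consecutive points of
$t_a^{-1}\Z$. It is nonnegative at those points, hence everywhere in the
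stated range. The sum $F_\infty$ is finite because $\rt m$ is fixed. In
$F_\ell$, each coordinate of $\int_0^xN_m$ in the basis $\{\gamma_a\}$ is
concave on $[0,\ell]$, has fixed end values, and is bounded above by R2. This
leaves finitely many $m$.

(ii) Just to the left of $\ell$ we have $p(x)=(\ell-x)(N_m-V_\nu-V_u)(x)$, so
$N_m(x)$ is dominant there. Its coordinates are the entries of $m$ at
position $\ell$, and these are nonnegative by R2. Next, (\ref{pair}) gives
$\sum d_am_{a,i}p_{a,i}=-E_\nu(m)-E_u(m)$, where positions $\ell$ and beyond
contribute nothing. Inverting $q$ therefore replaces $E_\nu$ by $E_u$.

(iii) By (ii), it suffices to show that every $m$ in $F_\infty(\xi,\eta;0)$
lies in $\C_\ell$. Suppose its last occupied position is $x_0>\ell$. Just to
the left of $x_0$ we have $p(x)=(x_0-x)\gamma$, where $\gamma=N_m(x)$ is
nonzero and dominant. By R2,
\[
2\ell\ge(\xi+\eta|\vartheta^\vee)=\int(N_m|\vartheta^\vee)
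\ge x_0(\gamma|\vartheta^\vee)\ge2x_0,
\]
which is a contradiction.
\end{proof}

\section{Rank one}
Fix $c\in\{1,2\}$ and write $h=h^{(c)}$. A {\em concave sequence} is a
sequence of integers $f_0=0,f_1,f_2,\dots$ with nonincreasing differences.
For such a sequence put
\begin{gather*}
e_f(m)=\frac c2\sum_{j,j'}\min(j,j')m_jm_{j'}-\sum_jf_jm_j,\\
h_f(z;q)=\sum_{m_1,m_2,\ldots\ge0}
\frac{q^{e_f(m)}z^{\sum_j jm_j}}{\prod_j(q;q)_{m_j}}.
\end{gather*}
Let $h_f^{[i]}$ be the part of this sum with $m_j=0$ for $j>i$. These are
power series in $z$ over $\mathbb Q(q^{1/2})$.

\subsection{Symmetry}
For $c=2$ the next lemma is a known count of homomorphisms of finite abelian
groups \cite{CL}; see also \cite{Wa}.

\begin{lemma}\label{pal}
Let $f$ be concave and eventually equal to a constant $f_\infty$. Then
$h_f/h$ is a polynomial in $z$, in which $z^j$ and $z^{2f_\infty/c-j}$ have
the same coefficient.
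\end{lemma}
\begin{proof}
The coefficients are rational in $q^{1/2}$, so we may take $q=1/\pi$ with
$\pi$ prime. Within this proof we use the notation of
\cite[Chapters II and III]{Mac}, with Hall--Littlewood parameter $q$. Read the
$m_j$ as the multiplicities of a partition $\la$. Write
$f_j=\sum_i\min(j,\sigma_i)$, where $\sigma$ is a partition of $f_\infty$.
Let $A_\la$ be the abelian $\pi$-group of type $\la$, and let $g_{\la\mu}$ be
the number of its subgroups of type $\mu$. Then
$q^{-\sum f_jm_j}=|\mathrm{Hom}(A_\sigma,A_\la)|$. Sorting homomorphisms by
their kernel $U$ gives
\[
h_f=\sum_{U\subset A_\sigma}Y_{\mathrm{type}(A_\sigma/U)},\qquad
Y_\mu=|\mathrm{Aut}\,A_\mu|\sum_\la
\frac{q^{c(n(\la)+|\la|/2)}z^{|\la|}g_{\la\mu}}{b_\la}.
\]
With $y=(1,q,q^2,\dots)$ we have, by \cite[II.1, III.2, III.3, III.5]{Mac},
\begin{gather*}
|\mathrm{Aut}\,A_\mu|=q^{-2n(\mu)-|\mu|}b_\mu,\qquad
P_{\la/\mu}=b_\mu Q_{\la/\mu}/b_\la,\\
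Q_{\la/\mu}(y)=q^{n(\la)-n(\mu)}g_{\la\mu}.
\end{gather*}
For $c=2$, the skew Cauchy identity gives
\[
Y_\mu=q^{-n(\mu)-|\mu|}b_\mu\sum_\la P_\la(qzy)Q_{\la/\mu}(y)
=q^{-n(\mu)-|\mu|}b_\mu\,h\,P_\mu(qzy)=h\,z^{|\mu|}.
\]
For $c=1$ we use \cite[III.5, Example 1]{Mac}:
\[
\Phi(x):=\sum_\la P_\la(x)=\prod_i\frac1{1-x_i}
\prod_{i<j}\frac{1-qx_ix_j}{1-x_ix_j}.
\]
It implies $\Phi(x,x')=\Phi(x)\Phi(x')\sum_\la Q_\la(x)P_\la(x')$. The
coefficient of $P_\mu(x')$ in this equation is
$\sum_\la P_{\la/\mu}(x)=\Phi(x)\sum_\tau Q_{\mu/\tau}(x)$. Since
$\Phi(q^{1/2}zy)=h$, we get
\[
Y_\mu=q^{-n(\mu)-|\mu|/2}z^{|\mu|}\sum_\la P_{\la/\mu}(q^{1/2}zy)
=h\sum_\tau q^{-n(\tau)-|\tau|/2}z^{2|\mu|-|\tau|}g_{\mu\tau}.
\]
Write $\len$ for composition length. In the two cases $h_f/h$ equals
\[
\sum_{U\subset A_\sigma}z^{\len(A_\sigma/U)}\quad\text{and}\quad
\sum_{U\subset U'\subset A_\sigma}q^{-n(\tau)-|\tau|/2}
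z^{\len(A_\sigma/U)+\len(A_\sigma/U')},
\]
where $\tau$ is the type of $U'/U$. Passing to annihilators in the dual group
preserves $\tau$ and reverses both polynomials.
\end{proof}

\subsection{Cancellation}
From $1/(z;q)_\infty=\exp\sum_{j\ge1}z^j/(j(1-q^j))$ we obtain
\begin{equation}\label{hh}
h(z;q)\,h(z;q^{-1})=1-z^{2/c}.
\end{equation}
For concave $f,g$ put $p_j=f_j+g_j-c\sum_{j'}\min(j,j')m_{j'}$. If
$m=m'+m''$, then $e_f(m)+\sum_jp_jm''_j=e_f(m')-e_g(m'')$. Hence
(\ref{gauss}) gives
\begin{equation}\label{fac1}
h_f(z;q)\,h_g(z;q^{-1})=\sum_m q^{e_f(m)}z^{\sum_j jm_j}
\prod_j\qbin{p_j+m_j}{m_j}_q .
\end{equation}
The same holds for the truncated series, with $m_j=0$ for $j>i$.

\begin{lemma}\label{vanish}
Let $f,g$ be concave on $\{0,\dots,i+1\}$, and let $s$ be an integer with
\[
f_i+g_i<cs\le f_{i+1}+g_{i+1}.
\]
Then the coefficient of $z^s$ in $h_f^{[i]}(z;q)\,h_g^{[i]}(z;q^{-1})$ is
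zero.
\end{lemma}
\begin{proof}
The coefficient does not involve $f_{i+1}$. Lower $f_{i+1}$ until
$f_{i+1}+g_{i+1}=cs-1$, which preserves concavity. Replacing $(f_j,g_j)$ by
$(f_j+rj,g_j-rj)$ multiplies the coefficient by $q^{-rs}$, so we may also
assume $g_{i+1}=g_i$. Then $f_{i+1}\ge f_i$, and both sequences remain
concave when we extend them by constants beyond $i+1$.

Consider the coefficient of $z^s$ in the untruncated product (\ref{fac1}). By
Lemma~\ref{pal} and (\ref{hh}), the coefficients of $z^j$ and $z^{2s-j}$ in
that product are opposite, so this one is zero. On the other hand, if the
largest $j$ with $m_j>0$ exceeds $i$, then $p_j=-1$ and the term vanishes.
The remaining terms form the coefficient in the lemma.
\end{proof}

\section{Products}
\begin{definition}[unbounded series]
For $\nu\in\C$,
\[
G_\nu=\sum_{m\in\C}\frac{q^{E_\nu(m)}}{(q)_m}\,e^{\wt\nu-\rt m}.
\]
\end{definition}
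In this section $G_\nu$ is $e^{\wt\nu}$ times a power series in the variables
$z_a=e^{-\gamma_a/t_a}$ over $\mathbb Q(q^{1/2})$. By property F it also
converges in $\R$.

For simply-laced $\g$ and $\nu\in P^+$, these series occur in work of Hua
\cite{Hua} and Mozgovoy \cite{Moz}. Mozgovoy proved the case $u=0$ of the
factorization (\ref{fac}) below, and obtained Weyl symmetry from quiver
varieties. The cancellation of negative vacancy numbers for $u=0$ is the
$M=N$ theorem, proved in \cite{DK,Lin} by means of $Q$-systems. We need a
version with two configurations, and prove it directly.

\subsection{Reduction to rank one}\label{freeze}
Fix $a\in I$ and $1\le i\le\infty$, and let $S=\{(a,j)\mid j\le i\}$. For a
configuration $m^\circ$ that vanishes on $S$, put
\[
f_j=\Bigl(\alpha_a^\vee\,\Big|\int_0^{j/t_a}(V_\nu-N_{m^\circ})\Bigr).
\]
This is a concave sequence for $j\le i+1$. Indeed, the entries of $\nu$, and
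by R1 the entries of $m^\circ$ at nodes other than $a$, contribute concave
integer sequences. The entries of $m^\circ$ at the node $a$ contribute a
linear one in this range. Expanding the energy, we see that the terms of
$G_\nu$ that agree with $m^\circ$ outside $S$ add up to
\begin{equation}\label{frozen}
\frac{q^{E_\nu(m^\circ)}}{(q)_{m^\circ}}\,e^{\wt\nu-\rt m^\circ}\,
h_f^{[i]}(z_a;q_a),\qquad\text{with }c=c_a.
\end{equation}

\subsection{Weyl invariance}
\begin{proposition}\label{inv}
The series $G_\nu/\Pi$ is a $W$-invariant finite sum of exponentials, and
$G_0=\Pi$.
\end{proposition}
\begin{proof}
Fix $a$, and use (\ref{frozen}) with $i=\infty$. Here $f$ is eventually equal
to $(\alpha_a^\vee|\mu)$, where $\mu=\wt\nu-\rt m^\circ$. By
Lemma~\ref{pal}, $e^\mu h_f(z_a;q_a)/h^{(c_a)}(z_a;q_a)$ is a finite sum,
invariant under the reflection in $\alpha_a$. The denominator is the factor
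of $\Pi$ that belongs to $\alpha_a$, and the reflection permutes the other
factors of $\Pi$.

Grade all series by total degree in the $z_b$ with $b\ne a$. The reflection
preserves this grading. Each degree involves only finitely many $m^\circ$,
and finitely many terms from the other factors of $\Pi^{-1}$. It follows that
the coefficients of $G_\nu/\Pi$ are invariant under the reflection, and
therefore under $W$.

Every weight that occurs lies below $\wt\nu$, and only finitely many dominant
weights do so. For $\nu=0$ the only one is $0$, with coefficient $1$.
\end{proof}

\subsection{The product formula}
\begin{proposition}\label{product}
For all $\nu,u\in\C$ we have $G_\nu=\chi_\nu\Pi$ and
\begin{equation}\label{prod}
\chi_\nu\,\bchi_u=\sum_{\la\in P^+}F_\infty(\nu,u;\la)\,s_\la .
\end{equation}
\end{proposition}
\begin{proof}
If $m=m'+m''$, then (\ref{pair}) gives
$E_\nu(m)+\sum d_am''_{a,i}p_{a,i}=E_\nu(m')-E_u(m'')$. By (\ref{gauss}),
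\begin{equation}\label{fac}
G_\nu\overline{G}_u=\sum_{m\in\C}q^{E_\nu(m)}e^{p(\infty)}
\prod_{a,i}\qbin{p_{a,i}+m_{a,i}}{m_{a,i}}_{q_a},
\end{equation}
with no condition on the signs of the $p_{a,i}$. The terms of the product on
the left are indexed by the pairs $(m',m'')$.

Fix $\la\in P^+$. We show that, in the coefficient of $e^\la$, the pairs with
a negative vacancy number cancel. Order the indices $(a,i)$ by position,
breaking ties by a fixed order on $I$. Since $p_{a,i}=(\alpha_a^\vee|\la)\ge0$
for large $i$, each such pair has a last index $(a,i)$ with $p_{a,i}<0$. In
particular $p_{a,i+1}\ge0$. Let $S=\{(a,j)\mid j\le i\}$, and group the pairs
by three pieces of data:
\begin{itemize}
\item the index $(a,i)$;
\item the entries of $m'$ and $m''$ outside $S$;
\item the number $s=\sum_{j\le i}j(m'_{a,j}+m''_{a,j})$.
\end{itemize}
Changing the entries in $S$ with $s$ fixed does not change $p(x)$ for
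$x\ge i/t_a$. Each group therefore contains {\em all} choices of these entries
with the given $s$.

Let $f$ be the sequence of \S\ref{freeze} for $\nu$ and the part of $m'$
outside $S$. Let $g$ be the one for $u$ and the part of $m''$ outside $S$. By
(\ref{frozen}), the group contributes a multiple of the coefficient of $z^s$
in $h_f^{[i]}(z;q_a)h_g^{[i]}(z;q_a^{-1})$. Moreover
$p_{a,j}=f_j+g_j-c_as$ for $j=i,i+1$. By Lemma~\ref{vanish} the contribution
is zero. We conclude that $[G_\nu\overline G_u]_\la=F_\infty(\nu,u;\la)$.

By (\ref{hh}) we have $\Pi\overline\Pi=\Delta$, so
$G_\nu\overline G_u=(G_\nu/\Pi)\,\overline{(G_u/\Pi)}\,\Delta$. By
Proposition~\ref{inv}, $F_\infty(\nu,u;\la)$ is thus the coefficient of
$s_\la$ in $(G_\nu/\Pi)\,\overline{(G_u/\Pi)}$. The case $u=0$ gives
$G_\nu/\Pi=\chi_\nu$, and the general case gives (\ref{prod}).
\end{proof}

\section{Limits}
Let $\nu\in\C_\ell$. Choose positive integers $b_a$ such that
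$\beta_0=\sum_ab_at_a\omega_a$ lies in $\Gamma$. Then
$\beta_0=\sum_ab'_a\gamma_a$ with all $b'_a>0$. Let $\nu[L]$ be obtained from
$\nu$ by adding $Lb_a$ to each entry $(a,t_a\ell)$, and put
$\epsilon_L=L(\beta_0|\wt\nu)+\ell L^2|\beta_0|^2/2$.

\begin{proposition}\label{limit}
The limit $\Theta^\ell_\nu=\lim_{L\to\infty}q^{\epsilon_L}\chi_{\nu[L]}$
exists in $\R^W$, and
\begin{equation}\label{Th1}
\Theta^\ell_\nu=\frac1{(q)_\infty}\sum_{m\in\Ct_\ell}
\frac{q^{E_\nu(m)}e^{\wt\nu-\rt m}}
{\prod_a\prod_{i<t_a\ell}(q_a;q_a)_{m_{a,i}}}.
\end{equation}
For $u\in\C$, define $u^{>\ell}\in\C$ by $u^{>\ell}_{a,i}=u_{a,t_a\ell+i}$.
Then
\begin{equation}\label{Th2}
\Theta^\ell_\nu\,\bchi_u=\sum_{\zeta\in P^+}
\frac{F_\ell(\nu,u;\zeta)}{(q)_\zeta}\,\bchi_{\zeta+u^{>\ell}} .
\end{equation}
\end{proposition}
\begin{proof}
In a sum over $m\in\C$ attached to $\nu[L]$, substitute
$m_{a,t_a\ell}=\tilde m_{a,t_a\ell}+Lb'_a$, and $m_{a,i}=\tilde m_{a,i}$ at
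other positions. Then $V_{\nu[L]}-N_m=V_\nu-N_{\tilde m}$. So the weight and
the function $p(x)$ are those of $(\nu,u;\tilde m)$, and
$E_{\nu[L]}(m)+\epsilon_L=E_\nu(\tilde m)$. As $L\to\infty$, the entries of
$\tilde m$ at position $\ell$ come to range over $\Z$. By property F we may
take limits term by term.

Cut the step function $N_{\tilde m}$ at $\ell$. Its restriction to $[0,\ell)$
is $N_{m^<}$ for some $m^<\in\Ct_\ell$, and $N_{\tilde m}(\ell+x)=N_{m^>}(x)$
for some $m^>\in\C$. The arrays $m^<$ and $m^>$ range independently, and
\[
E_\nu(\tilde m)=E_\nu(m^<)+E_0(m^>),\qquad \rt\tilde m=\rt m^<+\rt m^>.
\]

Apply this first to $G_{\nu[L]}=\chi_{\nu[L]}\Pi$. The factors at position
$\ell$ tend to $1/(q)_\infty$, and the sum over $m^>$ is $G_0=\Pi$. This
proves that the limit exists and equals (\ref{Th1}).

Now apply it to (\ref{prod}), and put $\zeta=p(\ell)\in P^+$. The Gaussians at
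position $\ell$ tend to $1/(q)_\zeta$. The vacancy numbers beyond $\ell$ are
those of $(0,\zeta+u^{>\ell};m^>)$. By (\ref{prod}), the sum over $m^>$ is
$\bchi_{\zeta+u^{>\ell}}$. The sum over $m^<$ is $F_\ell(\nu,u;\zeta)$.
\end{proof}

In (\ref{Th1}) we may subtract any $\beta\in\Gamma$ from $N_m$ on $[0,\ell)$,
since this changes only the entries at position $\ell$. The weight $\mu$ of a
term becomes $\mu+\ell\beta$, and its energy increases by
$(\mu|\beta)+\ell|\beta|^2/2$. Lemma~\ref{theta} therefore gives
\begin{equation}\label{ThC}
\Theta^\ell_\nu=\sum_{\la\in P_\ell^+}C_\la(\nu)\,\ch^\ell_\la,
\qquad C_\la(\nu)\in\Z((q^{1/2})).
\end{equation}

\section{Proof of orthogonality}
By (\ref{prod}), for $\zeta\in P^+$ we have
$\bchi_\zeta=\sum_\la F_\infty(0,\zeta;\la)s_\la$. Here $s_\zeta$ has
coefficient $1$. Every other $\la$ that occurs is of the form $\zeta-\rt m$,
and has a coefficient divisible by $q^{1/2}$. So each element of $\R^W$ has a
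unique convergent expansion in the $\bchi_\zeta$, and the coefficients depend
on it continuously.

The next proposition says that the $\bchi_\zeta$ are Macdonald polynomials at
$t=0$; compare \cite{Ion,LNSSS}. We give a proof that covers all types.

\begin{proposition}\label{orth}
The coefficient of $\bchi_\zeta$ in $g\in\R^W$ is
$\langle g,\bchi_\zeta\rangle/(q)_\zeta$.
\end{proposition}
\begin{proof}
Take $\nu=0$, $u=\eta\in P^+$ and $\ell\ge3$ in Proposition~\ref{limit}, and
work modulo $q^{\ell/2-1}$. Only $m\in\Ct_\ell$ with $E_0(m)<\ell/2-1$ matter.
By R2, $N_m$ then vanishes on a subset $J$ of $[0,\ell)$ of measure greater
than $2$. The coordinates of $N_m$ are nonincreasing on $[0,\ell)$, so $J$ is
an interval. They are nonnegative to its left and nonpositive to its right.
Hence, away from the jumps,
\[
N_m(x)=N_{m'}(x)-N_{m''}(\ell-x),\qquad m',m''\in\C .
\]
This is a bijection onto the pairs with $E_0(m')+E_0(m'')<\ell/2-1$. Under it
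$E_0(m)=E_0(m')+E_0(m'')$ and $\rt m=\rt m'-\rt m''$. The entries of $m$ at
positions less than $\ell$ are those of $m'$, followed by those of $m''$ in
reverse order. From (\ref{Th1}) we get
\[
\Theta^\ell_0\equiv G_0G_0^*/(q)_\infty=Z .
\]

In $F_\ell(0,\eta;\zeta)$, the condition $p(\ell)=\zeta$ says that
$\eta-\rt m'$ and $\zeta-\rt m''$ are the same weight $\la$. Consider the
vacancy numbers at positions less than $\ell$. Up to the right end of $J$ they
are those of $(0,\eta;m')$. From the left end of $J$ on they are those of
$(0,\zeta;m'')$, read backwards. All further vacancy numbers of $m'$ and $m''$
are of the form $(\alpha_a^\vee|\la)$. Each of these values also occurs for
$m$, at an integer position inside $J$. The positivity conditions thus match,
and for all $\zeta$
\[
F_\ell(0,\eta;\zeta)\equiv\sum_\la F_\infty(0,\eta;\la)F_\infty(0,\zeta;\la)
=(\bchi_\eta,\bchi_\zeta).
\]

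Let $\ell\to\infty$ in (\ref{Th2}). The coefficient of $\bchi_\zeta$ in $Zf$
is then $(f,\bchi_\zeta)/(q)_\zeta$ for $f=\bchi_\eta$. By linearity and
continuity this holds for all $f\in\R^W$. Take $f=g/Z$.
\end{proof}

\section{The general boundary}
Let $\nu,u\in\C_\ell$, so that $u^{>\ell}=0$. By (\ref{Th2}) and
Proposition~\ref{orth},
\begin{equation}\label{Fpair}
F_\ell(\nu,u;\zeta)=\langle\Theta^\ell_\nu\,\bchi_u,\bchi_\zeta\rangle .
\end{equation}
Inserting (\ref{ThC}) and using (\ref{Bprop}), we obtain
\begin{equation}\label{almost}
F_\ell(\nu,u;\zeta)=\sum_{\la\in P^+_\ell}C_\la(\nu)\,
\overline{B^\ell_\la(\chi_u^*\chi_\zeta)} .
\end{equation}
It remains to find the coefficients $C_\la(\nu)$.

\begin{proposition}\label{coef}
For $\nu\in\C_\ell$ and $\la\in P^+_\ell$ we have
$C_\la(\nu)=B^\ell_\la(\chi_\nu)$.
\end{proposition}
\begin{proof}
Let $\eta\in P_\ell^+$. Then $\chi_\eta$ involves only $s_\mu$ with
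$\mu\in P^+_\ell$. By (\ref{almost}) and (\ref{Bprop}),
\begin{equation}\label{test}
F_\ell(\nu,\eta;0)=\sum_{\la\in P^+_\ell}C_\la(\nu)\,(\bchi_\eta^{\,*},s_\la).
\end{equation}
The matrix $(\bchi_\eta^{\,*},s_{\la^*})$, with $\eta,\la\in P^+_\ell$, is
unitriangular. So the equations (\ref{test}) determine the $C_\la(\nu)$.

First let $\nu=\xi\in P_\ell^+$. By Lemma~\ref{dom}(iii) and (\ref{prod}),
\[
F_\ell(\xi,\eta;0)=(\chi_\xi\bchi_\eta,1)
=\sum_{\la\in P^+_\ell}(\chi_\xi,s_\la)(\bchi_\eta^{\,*},s_\la).
\]
Hence $C_\la(\xi)=(\chi_\xi,s_\la)$. For general $\nu$, we use
Lemma~\ref{dom}(ii), and then (\ref{almost}) with $\eta$ as first argument:
\[
F_\ell(\nu,\eta;0)=\overline{F_\ell(\eta,\nu;0)}
=\sum_\la(\bchi_\eta,s_\la)B^\ell_\la(\chi_\nu^*)
=\sum_\la B^\ell_\la(\chi_\nu)(\bchi_\eta^{\,*},s_\la).
\]
The last step replaces $\la$ by $\la^*$. Comparison with (\ref{test})
finishes the proof.
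\end{proof}

\section{Summary and discussion}
Equation (\ref{almost}) and Proposition~\ref{coef} together prove our main
result.

\begin{theorem}\label{main}
Let $\gh$ be any affine Kac--Moody algebra, and let $\ell\ge1$. For all
$\nu,u\in\C_\ell$ and $\zeta\in P^+$,
\begin{equation}\label{mainid}
\sum_m q^{E_\nu(m)}\prod_{a\in I}\prod_{i=1}^{t_a\ell-1}
\qbin{p_{a,i}+m_{a,i}}{m_{a,i}}_{q_a}
=\sum_{\la\in P^+_\ell}B^\ell_\la(\chi_\nu)\,
\overline{B^\ell_\la(\chi_u^*\chi_\zeta)} .
\end{equation}
The sum on the left is $F_\ell(\nu,u;\zeta)$. It runs over $m\in\Ct_\ell$
with $\rt m=\wt\nu+\wt u-\zeta$ and nonnegative vacancy numbers. In
particular, the level-restricted fermionic form of \cite{HKOTY,HKOTT} is
\begin{equation}\label{vac}
F_\ell(\nu,0;0)=B^\ell_0(\chi_\nu).
\end{equation}
\end{theorem}

\begin{example}
Take $A^{(2)}_2$, $\ell=1$ and $\nu=2\omega_1$. Then
\[
\chi_\nu=s_{2\omega_1}+(q^{-1/2}+q^{-3/2})s_{\omega_1}+q^{-1}+q^{-2}.
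\]
Here $B^1_0(s_{2\omega_1})=-q^{-1}$ and $B^1_0(s_{\omega_1})=0$, so the right
side of (\ref{vac}) is $q^{-2}$. The left side has the single term
$m_{1,1}=2$, of energy $-2$.
\end{example}

\subsection{Arbitrary weights}
By triangularity we can write
\[
s_\mu=\sum_{\eta}K_{\mu\eta}\,\chi_\eta,\qquad K_{\mu\eta}\in\Z[q^{-1/2}].
\]
This finite sum does not depend on the level. If $\mu\in P^+_\ell$, then only
$\eta\in P^+_\ell$ occur. Ardonne, Kedem and Stone \cite{AKS} used such an
inversion for the characters of $\widehat{sl(n)}$. Theorem~\ref{main} and
(\ref{Bprop}) now give the polynomial with any initial weight $\mu$ and any
final weight $\la$.

\begin{corollary}\label{allw}
For $u\in\C_\ell$, $\mu\in P^+$ and $\la\in P^+_\ell$,
\[
\overline{B^\ell_\la(s_\mu\chi_u^*)}=\sum_{\eta,\zeta}
K_{\la\eta}\,\overline{K_{\mu\zeta}}\;F_\ell(\eta,u;\zeta).
\]
\end{corollary}

The branching functions of the coset (\ref{coset}) are defined by
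$\ch^k_\mu\ch^\ell_\eta=\sum_\la b^\la_{\mu\eta}\ch^{k+\ell}_\la$. For
$\nu\in\C_k$, $\nu'\in\C_\ell$ and $u\in\C_{k+\ell}$, consider the fermionic
series
\[
T(\nu,\nu',u)=\sum_{\zeta\in P^+}
\frac{F_k(\nu,u;\zeta)\,F_\ell(\nu',\zeta+u^{>k};0)}{(q)_\zeta}.
\]

\begin{corollary}\label{branch}
For all $\mu\in P^+_k$, $\eta\in P^+_\ell$ and $\la\in P^+_{k+\ell}$,
\[
b^\la_{\mu\eta}=\sum_{\mu',\eta',\la'}K_{\mu\mu'}K_{\eta\eta'}
\overline{K_{\la^*\la'}}\;T(\mu',\eta',\la').
\]
If $\chi_\nu=s_\mu$, $\chi_{\nu'}=s_\eta$ and $\chi_u^*=s_\la$, then
$b^\la_{\mu\eta}=T(\nu,\nu',u)$.
\end{corollary}
\begin{proof}
Multiply (\ref{Th2}), taken at level $k$, by $\Theta^\ell_{\nu'}$, and pair
with $1$. By (\ref{Fpair}), this gives
$T(\nu,\nu',u)=\langle\Theta^k_\nu\Theta^\ell_{\nu'},\bchi_u^{\,*}\rangle$.
By Proposition~\ref{coef} and (\ref{Bprop}), the latter equals
\[
\sum_{\mu,\eta,\la}B^k_\mu(\chi_\nu)\,B^\ell_\eta(\chi_{\nu'})\,
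\overline{B^{k+\ell}_\la(\chi_u^*)}\;b^\la_{\mu\eta}.
\]
Both statements now follow from $B^\ell_\la(s_\mu)=\delta_{\la\mu}$.
\end{proof}

The vacuum branching function is thus always the single sum $T(0,0,0)$. For
$\gh$ of type $ADE$ and $k=\ell=1$ it is
$\sum_{\zeta\in P^+\cap\Gamma}q^{|\zeta|^2}/(q)_\zeta$, as proposed in
\cite{KKMM}. We also note that $\Theta^\ell_0=\ch^\ell_0$. Equation
(\ref{Th1}) then gives the string function formula conjectured in
\cite{KNS,HKOTT}, which is known by other methods; see \cite{BKP} for the
untwisted case.

\subsection{Paths}
Let $\gh$ be of nonexceptional type. For $\nu\in\C_\ell$, let $\mathcal B$ be
the corresponding tensor product of KR crystals. By the unrestricted $X=M$
theorem \cite{OSS}, its energy function $D$ can be normalized so that
$\sum_{b\in\mathcal B}q^{D(b)}e^{\wt b}=\chi_\nu$. A path $b\in\mathcal B$ is
{\em restricted} if $\varepsilon_0(b)\le\ell$ and $\varepsilon_a(b)=0$ for
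all $a\in I$.

\begin{corollary}\label{paths}
The sum of $q^{D(b)}$ over the restricted paths of weight $\la$ is
$B^\ell_\la(\chi_\nu)$. For $\la=0$ it equals $F_\ell(\nu,0;0)$, as
conjectured in \cite{HKOTY,HKOTT}.
\end{corollary}
\begin{proof}
We follow the argument of \cite{SS1} for perfect crystals. Let $v$ be the
highest element of the crystal $B(\ell\La_0)$. Put
$\mathcal B'=B(\ell\La_0)\otimes\mathcal B$ and $Y=v\otimes\mathcal B$, in
Kashiwara's convention. Any element of $\mathcal B'$ can be raised into $Y$.
The set $Y$ is closed under raising, and $\tilde e_0$ acts on $v\otimes b$
exactly when $\varepsilon_0(b)>\ell$. In that case $\tilde e_0$ multiplies
$q^{D(b)}e^{\wt b}$ by $e^{\alpha_0}$ \cite[Lemma 7.3]{ST}, and so lowers $D$.
The other raising operators preserve $D$. Hence every element can be raised
to a highest one, and the highest elements are the $v\otimes b$ with $b$
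restricted.

If a crystal restricts to the crystal of an integrable module on every pair
of nodes, then the component of a highest element is a highest weight crystal
\cite[Proposition 2.4.4]{KMN}. So $\mathcal B'$ is a direct sum of highest
weight crystals. (When $\g$ has rank one the KR crystals are perfect, and
this is \cite[Theorem 2]{SS1}.) Grade each summand by giving its highest
element $v\otimes b$ the degree $D(b)$. By the first paragraph, this grading
agrees with $D$ on all of $Y$.

The set $Y$ is closed under raising, generates $\mathcal B'$, and contains
the whole $i$-string of each of its elements with $\varepsilon_i>0$. For such
a set, \cite[Theorem 3]{SS1} states that Weyl--Kac symmetrization takes the
character of $Y$ to that of $\mathcal B'$. This reads
\[
\sum_\la B^\ell_\la(\chi_\nu)\ch^\ell_\la
=\sum_{b\ \text{restricted}}q^{D(b)}\ch^\ell_{\wt b}.
\]
Compare coefficients, and use (\ref{vac}).
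\end{proof}

\subsection{The identities of Foda, Okado and Warnaar}
Take $\widehat{sl(n)}$ and $\ell=2$, with indices modulo $n$ and
$\omega_0=0$. Given $L,j,k$ as in \cite{FOW}, put $r\equiv L+j-2k$ and
$b\equiv r+k$. Choose $u=L\omega_{n-1}$ and $\zeta=\omega_r$. Let $\nu$ have
an entry $1$ at $(n-j,1)$ and at $(b,2)$, omitting an entry whose node is $0$.
Use $p=p(1)=\sum_ap_a\omega_a$ as summation variable. Up to a power of $q$,
\[
\overline{F_2(\nu,u;\zeta)}=\sum_p q^{|p|^2-(p|\omega_{n-j})}
\prod_{a=1}^{n-1}\qbin{p_a+m_{a,1}}{m_{a,1}}_q ,
\]
where $k+\sum_aap_a\equiv0$ and
$\sum_am_{a,1}\alpha_a=L\omega_{n-1}+\omega_r+\omega_{n-j}-2p$. This is the
fermionic side of the main theorem of \cite{FOW}.

The entry at $(b,2)$ translates (\ref{Th1}) by the minuscule weight
$\omega_b$. So $\Theta^2_\nu$ is a multiple of the single character with
highest weight $\La_b+\La_{b-j}$, and one $\la$ survives in (\ref{mainid}).
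The weight multiplicities of $\chi_u^*$ are $q$-multinomials. After the
diagram symmetry $\La_i\mapsto\La_{b-i}$, the right side becomes the bosonic
sum of \cite{JMO}.

\subsection{What remains open}
The left side of (\ref{mainid}) has no signs, but the coefficients
$K_{\mu\eta}$ in Corollaries~\ref{allw} and \ref{branch} generally do. We have
not found a formula free of signs for every individual weight.
Theorem~\ref{main} and these two corollaries hold for the exceptional
algebras, but we claim the interpretation by crystals in
Corollary~\ref{paths} only for the nonexceptional ones. Cosets at fractional
level are not treated here.

\end{document}
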